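\documentclass[10pt]{iopart}
\usepackage{amssymb}
\usepackage{iopams}
\eqnobysec
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\beqa}{\begin{eqnarray}}
\newcommand{\eeqa}{\end{eqnarray}}
\newcommand{\prob}{\mathop{\rm Prob}\nolimits}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{{\cal B}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cR}{{\cal R}}
\newenvironment{result}{\begin{quote}\itshape}{\end{quote}}

\begin{document}

\title[Universality of the two-time correlation]{Two-time correlation of tied-down renewal processes: all scaling limits and exact conditions for universality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A tied-down renewal process has an event at both ends of the observation window. We study its two-time correlation function for integer intervals, assuming only that their tail decays with exponent $0<\theta<1$. We first express the correlation in closed form in the time domain. We then determine all the scaling limits of the process. They are mixtures of the zero set of a Bessel bridge and of condensed states made of fewer than $1/\theta-1$ giant intervals, and a single distribution of intervals can produce all these mixtures. Finally we give necessary and sufficient conditions for the known law in the Porod regime, for the known law in the persistence regime, and for a formula covering all regimes with vanishing relative error. The three conditions are different. The tail alone guarantees the Porod law exactly when $\theta\ge1/2$, and guarantees the persistence law for no value of $\theta$.
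\end{abstract}

\maketitle

\section{Introduction}

A renewal process is tied down when it is conditioned to have an event at each end of the window $[0,t]$. The basic example is the set of zeros of a random walk bridge, whose continuum limit is the Brownian bridge~\cite{wendel,cgwendel}. When the intervals have a power-law tail of exponent $0<\theta<1$, such processes also describe the critical Poland--Scheraga model~\cite{poland} and related spin chains~\cite{bar}.

Godr\`eche~\cite{cg} computed the two-time correlation function in Laplace space, extending the study of the free process made in~\cite{gl}. He extracted one asymptotic law for short separations (Porod regime) and one for large separations (persistence regime). The derivation uses only the tail of the distribution of intervals, and both laws were described as universal. The correlation was discussed further in~\cite{bmm,comment}. On the mathematical side, the rescaled set of events is known to converge to the zero set of a Bessel bridge if the individual probabilities of the intervals follow a power law~\cite{csz}. The rescaled number of events converges to the local time of this bridge if the strong renewal theorem holds~\cite{as}, and Caravenna and Doney~\cite{cd} found exactly when that theorem holds. These limit theorems do not describe the process when it fails. Nor do they control the Porod and persistence regimes, where the quantities of interest tend to zero.

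The present work answers both questions for integer intervals. We classify the scaling limits allowed by the tail assumption. Besides the Bessel bridge they involve up to $\lceil1/\theta\rceil-2$ giant intervals, whose lengths can have an arbitrary exchangeable law. We then find the exact domain of validity of each of the two laws of~\cite{cg}, and of a uniform law containing both. In particular these laws are proved for the models considered in~\cite{cg}, while the tail assumption alone is shown to be insufficient.

Section~\ref{sec:defs} contains the definitions and the three conditions on the distribution of intervals. Section~\ref{sec:exact} gives the correlation at finite times, section~\ref{sec:limits} the scaling limits, and section~\ref{sec:asym} the asymptotic laws. Examples are discussed in section~\ref{sec:space}, and three derivations are given in appendices.

\section{Definitions}
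\label{sec:defs}

\subsection{Tied-down renewal processes}

The intervals $\tau_1,\tau_2,\dots$ are independent positive integers with distribution $f_\ell=\prob(\tau=\ell)$. Events occur at $t_0=0$ and $t_n=\tau_1+\cdots+\tau_n$. We assume throughout that the differences between points of the support of $f$ have greatest common divisor one, and that
\beq\label{eq:tail}
q(n)=\prob(\tau>n)\approx\left(\frac{\tau_0}{n}\right)^{\theta}\qquad(0<\theta<1).
\eeq
The symbol $\approx$ means that the ratio of the two sides tends to one, and $\lesssim$ is an inequality up to a constant factor.

A configuration is a sequence $\ell_1,\dots,\ell_n$ with sum $t$, and its weight is $f_{\ell_1}\cdots f_{\ell_n}$. The number $n$ of intervals is denoted by $N_t$. The total weight is
\beq
U(t)=\sum_{n\ge0}\prob(t_n=t),
\eeq
and tied-down probabilities are weights divided by $U(t)$.

Let $N(T,T+T')$ be the number of events in $(T,T+T']$, and $p_m$ the tied-down probability that it equals $m$. For a spin $\sigma_T=\pm1$ which flips at each event, the two-time correlation is
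\beq
C(t,T,T+T')=\langle\sigma_T\sigma_{T+T'}\rangle=\sum_{m\ge0}(-1)^mp_m .
\eeq
We abbreviate it to $C$ and set $T''=t-T-T'-1\ge0$.

The continuum counterparts of $f$ and $U$ are
\beq
\nu(x)=\frac{\theta\tau_0^\theta}{x^{1+\theta}},\qquad
u(x)=\frac{\sin\pi\theta}{\pi}\frac{x^{\theta-1}}{\tau_0^\theta}.
\eeq
We shall need the Dynkin--Lamperti density
\beq
h_T(n)=\int_0^T{\rm d}x\,u(x)\nu(n-x)=\frac{\sin\pi\theta}{\pi}\frac{T^\theta}{n(n-T)^\theta}\qquad(n>T).
\eeq
The change of variable $z=T(t-n)/(n(t-T))$ gives
\beq\label{eq:int}
\int_{T+T'}^t{\rm d}n\,h_T(n)u(t-n)=u(t)\Phi(\zeta),
\eeq
where
\beq\label{eq:Phi}
\fl\Phi(\zeta)=\frac{\sin\pi\theta}{\pi}\int_0^\zeta{\rm d}z\,z^{\theta-1}(1-z)^{-\theta},\qquad
\zeta=\frac{T(t-T-T')}{(T+T')(t-T)}.
\eeq
This is the probability of a gap in the zero set of a Bessel bridge. It follows from the known law of that set (see~\cite{csz}) and is not claimed as new.

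\subsection{Known asymptotic results}

Let $g_s(x)$ be the density at time $s$ of the stable subordinator with L\'evy density $\nu$, so that $\int_0^\infty{\rm d}s\,g_s(x)=u(x)$. The local limit theorem~\cite{gk} states that
\beq\label{eq:llt}
\sup_z\left|n^{1/\theta}\prob(t_n=z)-g_1(z/n^{1/\theta})\right|\to0 .
\eeq
By theorem 1.1 of~\cite{cd}, for each integer $K\ge1$ and all $n,z\ge1$,
\beq\label{eq:lld}
\prob\Big(t_n=z,\ \max_{i\le n}\tau_i\le z/K\Big)\lesssim n^{-1/\theta}\left(\frac{n}{z^\theta}\right)^K .
\eeq

The strong renewal theorem is the statement $U(t)\approx u(t)$. By~\cite{garsia} and theorems 1.4 and 1.5 of~\cite{cd}, it is equivalent to
\beq\label{eq:S}
\fl({\rm S})\qquad\lim_{R\to\infty}\limsup_{t\to\infty}\ t^{1-\theta}\sum_{1\le j\le t/R}j^{2\theta-1}f_{t-j}=0 .
\eeq
This condition follows from~(\ref{eq:tail}) if $\theta\ge1/2$.

\subsection{Two stronger conditions}

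We introduce the conditions
\beqa
\fl({\rm P})\qquad\lim_{R\to\infty}\limsup_{t\to\infty}\ t\sum_{R\le j\le t/R}j^{\theta-1}f_{t-j}=0,
\label{eq:P}\\
\fl({\rm B})\qquad\lim_{R\to\infty}\limsup_{t\to\infty}\ \Bigg|\frac{1}{R\,\nu(t)}\sum_{j=1}^Rf_{t-j}-1\Bigg|=0 .
\label{eq:B}
\eeqa
Condition (B) gives $f_t=O(\nu(t))$, and this bound implies (P). Keeping only the term $j=R$ in (P) gives $f_t=O(1/t)$. Hence (P) implies that $t\sum_{1\le j\le t/R}j^{\theta-1}f_{t-j}$ is bounded for large $R$, and (S) follows because $j^\theta\le(t/R)^\theta$. Thus
\beq\label{eq:chain}
({\rm B})\ \Rightarrow\ f_t=O(\nu(t))\ \Rightarrow\ ({\rm P})\ \Rightarrow\ ({\rm S}).
\eeq

\section{Two-time correlation function at finite times}
\label{sec:exact}

We write $*$ for convolution and $\delta_0$ for its unit. Let $U_T$ be the sequence $U$ set to zero beyond $T$. For the free process, the first event after $T$ has distribution
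\beq
H_T(n)=\sum_{i=0}^TU(i)f_{n-i}\qquad(n>T),
\eeq
with $H_T(n)=0$ for $n\le T$. The renewal equation $U=\delta_0+U*f$ gives $H_T\le U$ and
\beq\label{eq:Hid}
H_T=\delta_0-U_T*(\delta_0-f).
\eeq
Decomposing configurations at the events next to $T$ and $T+T'$, we have
\beqa
U(t)p_0=\sum_{i=0}^T\sum_{j=0}^{T''}U(i)f_{t-i-j}U(j)=(U_T*H_{T''})(t),
\label{eq:p0}\\
U(t)p_m=(H_T*f^{*(m-1)}*H_{T''})(t)\qquad(m\ge1).
\eeqa
Let $V=\sum_{m\ge0}(-1)^mf^{*m}$ be the convolution inverse of $\delta_0+f$. Then
\beq\label{eq:parity}
U(t)(C-p_0)=-(H_T*V*H_{T''})(t).
\eeq

Set $\tilde U=2U-\delta_0$ and $\tilde U_T=2U_T-\delta_0$. Since $(\delta_0-f)*V=2V-\delta_0$, equation~(\ref{eq:Hid}) gives
\beq\label{eq:G}
G_T\equiv V*H_T=U_T-\tilde U_T*V .
\eeq
Applying this identity twice,
\beq
H_T*V*H_{T''}=U_T*H_{T''}-\tilde U_T*U_{T''}+\tilde U_T*V*\tilde U_{T''}.
\eeq
At time $t>T+T''$ the first term is $U(t)p_0$ and the second vanishes. We obtain the exact expression
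\beq\label{eq:exact}
\fl U(t)\,C=-\sum_{i=0}^T\sum_{j=0}^{T''}\tilde U(i)\,V(t-i-j)\,\tilde U(j)=\sum_{i=0}^T\tilde U(i)\,G_{T''}(t-i).
\eeq
It is the lattice counterpart, in the time domain, of the triple Laplace transform found in~\cite{cg}.

The kernel $V$ has the following properties (see~\ref{app:V}):
\beqa
\|V\|=\sum_n|V(n)|<\infty,\qquad\sum_{m>n}|V(m)|=O(n^{-\theta}),
\label{eq:V1}\\
V(n)=O(\nu(n))\ \Leftrightarrow\ f_n=O(\nu(n)).
\label{eq:V2}
\eeqa
We shall also use the consequence of~(\ref{eq:parity})
\beq\label{eq:D}
\fl U(t)|C-p_0|\le D\equiv\sum_{n_1+n_2+n_3=t}H_T(n_1)\,|V(n_2)|\,H_{T''}(n_3).
\eeq
In each non-zero term, $T<n_1\le T+T'$ and $T''<n_3\le T''+T'$. The three numbers $n_1-T$, $n_2$ and $n_3-T''$ add up to $T'+1$, so one of them exceeds $T'/3$.

\subsubsection*{Remark.}
Equation~(\ref{eq:exact}) holds for any $f$. For $f_\ell=p(1-p)^{\ell-1}$ we have $U(n)=p$ and $V(n)=-p(1-2p)^{n-1}$ for $n\ge1$. The sums are geometric and give $C=(1-2p)^{T'}$, as they must for independent flips.

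\section{Scaling limits of the process}
\label{sec:limits}

Let $\cR_t=\{t_n/t:0\le n\le N_t\}$ be the rescaled set of events. Closed subsets of $[0,1]$ are equipped with the Hausdorff distance. In this section
\beq\label{eq:bulk}
T/t\to x,\qquad(T+T')/t\to y,\qquad0<x<y<1,
\eeq
and $\zeta$ stands for its limit $x(1-y)/(y(1-x))$. We separate the configurations according to their number of intervals.

\subsection{Dilute configurations}

For fixed $\delta>0$, equation~(\ref{eq:llt}) turns the weight of $\{N_t>\delta t^\theta\}$ into a Riemann sum:
\beq\label{eq:riemann}
\sum_{n>\delta t^\theta}\prob(t_n=t)\approx t^{\theta-1}\int_\delta^\infty{\rm d}s\,g_s(1).
\eeq
Given $N_t=n$ with $n/t^\theta\to s$, the rescaled walk $t_i/t$ converges in the Skorokhod topology to the bridge of the subordinator from $0$ to $1$ in time $s$. This is the usual conditioned invariance principle~\cite{liggett}: by~(\ref{eq:llt}), the first three quarters of the steps have a bounded convergent density with respect to the free walk, and so do the last three quarters.

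Averaging the closed range of this bridge over $s$, with density $g_s(1)/u(1)$, defines a random set $\cB$. It is the zero set of the Bessel bridge of dimension $2-2\theta$ (see~\cite{py,csz,as}). Almost surely it has no isolated point and avoids a given point of $(0,1)$. The endpoints $\alpha<\beta$ of the gap covering such a point have density $u(\alpha)\nu(\beta-\alpha)u(1-\beta)/u(1)$. By~(\ref{eq:int}), $\cB$ avoids $[x,y]$ with probability $\Phi(\zeta)$.

We can therefore choose $\delta_t\to0$, with $\delta_tt^\theta\to\infty$, so slowly that the configurations with $N_t>\delta_tt^\theta$ have weight $\approx u(t)$ and that, restricted to them, $\cR_t$ converges in law to $\cB$. We call these configurations dilute, and the others condensed. In particular $\limsup u(t)/U(t)\le1$.

Among dilute configurations $p_0$ tends to $\Phi(\zeta)$. Let us show that $C$ has the same limit. Let $I\le J$ be the ranks of the intervals $[t_{i-1},t_i)$ containing $T$ and $T+T'$, so that the sign to be averaged is $(-1)^{J-I}$. Group the ranks in pairs $(1,2),(3,4),\dots$, and let $J'$ be the partner of $J$. Consider the configurations where $I<\min(J,J')$, $J'\le N_t$, and where $T+T'$ lies in the interval of rank $J'$ after $\tau_J$ and $\tau_{J'}$ are exchanged. On this set the exchange is an involution which preserves the weight and reverses the sign, so the set contributes zero. Now $x$ and $y$ lie inside gaps of $\cB$, and $\cB$ has no isolated point. Hence the intervals $I$ and $J$ are macroscopic and their neighbours have length $o(t)$. The set therefore exhausts the event $I<J$, up to a vanishing probability.

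\subsection{Condensed configurations}

Let
\beq
\kappa=\lceil1/\theta\rceil-2
\eeq
be the largest integer such that $(\kappa+1)\theta<1$. Let $\Delta$ be the total length left when the $\kappa$ longest intervals are removed. For every $\eta>0$ we have (see~\ref{app:cond})
\beq\label{eq:cond}
\lim_{\delta\to0}\limsup_{t\to\infty}\frac{\hbox{weight of }\{N_t\le\delta t^\theta,\ \Delta>\eta t\}}{u(t)}=0 .
\eeq
If $\theta\ge1/2$, then $\kappa=0$ and $\Delta=t$, so condensed configurations are negligible and we recover the strong renewal theorem.

In general, take a subsequence along which $u(t)/U(t)\to w$. If $w<1$, condensed configurations have limiting probability $1-w$. Among them, $\Delta/t\to0$ in probability by~(\ref{eq:cond}). Extract a further subsequence along which the $\kappa$ longest rescaled lengths and $N_t\in\{1,2,\dots,\infty\}$ converge jointly in law. In the limit there remain $k$ giant intervals, $1\le k\le\kappa$, with positive lengths $\xi_1,\dots,\xi_k$ of sum one. There are also $M\in\{0,1,\dots,\infty\}$ other intervals, of vanishing total length.

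All orders of a given collection of intervals have the same weight. Thus the $\xi_i$, listed from left to right, are exchangeable given $(k,M)$, and $\cR_t$ converges to the finite set
\beq
\cF=\{0,\xi_1,\xi_1+\xi_2,\dots,1\}.
\eeq
For the same reason, the ${M+k\choose k}$ ways of distributing the small intervals among the $k+1$ points of $\cF$ are equally likely. If $r$ points of $\cF$ lie between $x$ and $y$, the small intervals located at these points contribute the mean sign
\beq
\chi={M+k\choose k}^{-1}[s^M]\,(1+s)^{-r}(1-s)^{r-k-1},
\eeq
where $[s^M]$ denotes the coefficient of $s^M$. For $r=0$ we have $\chi=1$. For $1\le r\le k-1$ the coefficient is $O(M^{k-1})$, so we set $\chi=0$ when $M=\infty$.

\subsection{Classification of the limits}

Collecting the two contributions gives the first main result.

\begin{result}
From every sequence $t\to\infty$ one can extract a subsequence along which $u(t)/U(t)\to w\in[0,1]$ and $\cR_t$ converges in law. The limit is $\cB$ with probability $w$, and an exchangeable finite set $\cF$ with at most $\kappa$ intervals with probability $1-w$. In the regime~(\ref{eq:bulk}), for $x$ and $y$ outside a countable set,
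\beqa
p_0\to w\,\Phi(\zeta)+(1-w)\prob(r=0),
\nonumber\\
C\to w\,\Phi(\zeta)+(1-w)\langle(-1)^r\chi\rangle .
\label{eq:mix}
\eeqa
\end{result}

The excluded points are the atoms of the mean counting measure $\mu$ of $\cF\cap(0,1)$, which is a finite measure. The list of limits cannot be shortened (see~\ref{app:all}):

\begin{result}
For each $\theta<1/2$ and each integer $M_0\ge0$, there is a single distribution $f$ satisfying~(\ref{eq:tail}) for which every $w\in[0,1]$ and every exchangeable law of $(k,\xi,M)$, with $k\le\kappa$ and $M\le M_0$, occur together along some sequence of times.
\end{result}

Since $\cF$ does not depend on $M$, the possible limits of $\cR_t$ and of $p_0$ are exactly those described above. As $M_0$ is arbitrary, the possible limits of $C$ are dense in the family~(\ref{eq:mix}).

\subsubsection*{Remark.}
For $1/3\le\theta<1/2$ there is only one giant interval, so $r=0$. No extraction is then needed, and in the regime~(\ref{eq:bulk})
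\beq\label{eq:one}
C=1-\frac{u(t)}{U(t)}\big(1-\Phi(\zeta)\big)+o(1).
\eeq
For $\theta<1/3$ the correlation can tend to $-1$, as seen by taking $w=0$, $k=2$ and $M=0$.

\section{Asymptotic laws for the two-time correlation function}
\label{sec:asym}

We say that a law holds in a regime if it holds along every sequence $(t,T,T')$ in that regime.

\subsection{Asymptotic analysis in the Porod regime}
\label{sec:porod}

This regime is defined by $T'\to\infty$, $T'/t\to0$ and $T/t\to x\in(0,1)$. The law found in~\cite{cg} is
\beq\label{eq:porod}
1-C\approx\frac{\sin\pi\theta}{\pi(1-\theta)}\left(\frac{T't}{T(t-T)}\right)^{1-\theta}\approx1-\Phi(\zeta).
\eeq

Assume (S). We only use $T'\to\infty$ and $T'=o(\min(T,T''))$. The free process has an event in $(T,T+T']$ with probability
\beq
\fl\Sigma=\sum_{T<n\le T+T'}H_T(n)=\sum_{i=1}^{T'}U(T+i)\,q(T'-i)\approx u(T)\frac{\tau_0^\theta T'^{1-\theta}}{1-\theta},
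\eeq
where the two sums correspond to the first and to the last such event. Therefore
\beq
U(t)(1-p_0)=\sum_{T<n\le T+T'}H_T(n)U(t-n)\approx u(T'')\,\Sigma,
\eeq
which is~(\ref{eq:porod}) with $p_0$ in place of $C$.

To bound $D$, fix $R$. For $T''+R<n_3\le T''+T'$ the renewal equation gives
\beq
H_{T''}(n_3)\le U(n_3)-\sum_{\ell=1}^Rf_\ell\,U(n_3-\ell)=\big(q(R)+o(1)\big)u(T'').
\eeq
For each $n_2$ there are at most $R$ other terms in~(\ref{eq:D}), in which we use $H\le U$. Hence
\beq
D\le\|V\|\,u(T'')\big[(q(R)+o(1))\Sigma+2R\,u(T)\big].
\eeq
Since $u(T)=o(\Sigma)$ and $R$ is arbitrary, $D=o(u(T'')\Sigma)$. This proves~(\ref{eq:porod}).

Conversely, if (S) fails, there is a subsequence with $w<1$ in~(\ref{eq:mix}). Let $C_\infty(x,y)$ be the corresponding limit of $C$. We have
\beq\label{eq:mu}
0\le1-\langle(-1)^r\chi\rangle\le2\mu([x,y]).
\eeq
By Lebesgue's differentiation theorem, the right side is $O(y-x)$ for almost every $x$, whereas $1-\Phi(\zeta)$ is of order $(y-x)^{1-\theta}$. For such $x$,
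\beq\label{eq:ampl}
\frac{1-C_\infty(x,y)}{1-\Phi(\zeta)}\to w\qquad(y\to x).
\eeq
Letting $T'/t$ tend to zero slowly enough along the subsequence contradicts~(\ref{eq:porod}). We conclude:

\begin{result}
The Porod law~(\ref{eq:porod}) holds if and only if {\rm(S)} holds.
\end{result}

\subsection{Asymptotic analysis in the persistence regime}
\label{sec:pers}

This regime is defined by $T\to\infty$, $T/t\to0$ and $T'/t\to y\in(0,1)$. The law found in~\cite{cg} is
\beq\label{eq:pers}
C\approx\frac{\sin\pi\theta}{\pi\theta}\left(\frac{T(t-T')}{T't}\right)^{\theta}\approx\Phi(\zeta).
\eeq
Set $W_T=\sum_{i\le T}U(i)$. Under (S) we have $W_T\approx Tu(T)/\theta$, and the law is equivalent to
\beq\label{eq:pers2}
U(t)\,C\approx W_T\,h_{T''}(t).
\eeq
The right side is of order $T^\theta/t$.

We begin with two estimates valid under (S). First, suppose that for every $\eps>0$
\beq\label{eq:Hb}
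H_c(n)=O(1/n)\qquad\hbox{uniformly in }c\le(1-\eps)n .
\eeq
Then $D=O(1/t)$. Indeed, if $n_1-T>T'/3$ or $n_3-T''>T'/3$, the corresponding factor in~(\ref{eq:D}) is $O(1/t)$ and the other two are summable. If $n_2>T'/3$, we use $H_{T''}\lesssim u(t)$ and the tail bound in~(\ref{eq:V1}). So, under~(\ref{eq:Hb}), the law~(\ref{eq:pers2}) holds for $C$ if and only if it holds for $p_0$.

Second, for fixed large $R$, the terms $j>t/R$ of~(\ref{eq:p0}) form an integral of $U\approx u$ against $f$ over a macroscopic range, which is evaluated by~(\ref{eq:tail}). Whether $T$ is fixed or grows as $o(t)$, this gives
\beqa
U(t)p_0=W_T\big[h_{T''}(t)-h_{t/R}(t)+o(1/t)\big]+X_R,
\label{eq:split}\\
X_R=\sum_{i\le T}U(i)\sum_{j\le t/R}U(j)f_{t-i-j},
\eeqa
where $h_{t/R}(t)=O(R^{-\theta}/t)$.

Assume now (P), hence (S). Fix a large $R$ and split $H_c(n)=\sum_{j\le c}U(j)f_{n-j}$ into three parts. The terms $j<R$ are $O(1/n)$ because $f_n=O(1/n)$. The terms $R\le j\le n/R$ add up to $O(1/n)$ by (P). The remaining ones add up to $O(u(n)q(\eps n/2))=O(1/n)$. This proves~(\ref{eq:Hb}). In $X_R$, the terms $j<R$ add up to $\sum_{j<R}U(j)H_T(t-j)=O(1/t)=o(W_T/t)$. By (P) the other terms add up to at most $\eps_RW_T/t$ for large $t$, with $\eps_R\to0$. Letting $R\to\infty$ in~(\ref{eq:split}) proves the law.

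Conversely, assume~(\ref{eq:pers}). We recover successively (S), (\ref{eq:Hb}) and (P).

\begin{enumerate}
\item Suppose that $w<1$ along a subsequence. Choose $y$ so small that $\mu((0,y])\le1/4$. By~(\ref{eq:mix}) and~(\ref{eq:mu}), $C_\infty(x,y)\ge(1-w)/2$ for all admissible $x<y$. Letting $T/t$ tend to zero slowly contradicts~(\ref{eq:pers}), which requires $C\to0$. So (S) holds.

\item For every large enough fixed $T$, we have $U(t)C=O(1/t)$ uniformly in $1/4\le T''/t\le3/4$. Otherwise a diagonal sequence would violate~(\ref{eq:pers2}). Subtracting~(\ref{eq:exact}) for $T-1$ from the same equation for $T$ isolates $2U(T)G_{T''}(t-T)$. Hence $G_c(n)=O(1/n)$ for $1/3\le c/n\le2/3$. Also $|G_c|\le\|V\|\sup H_c\lesssim u(c)$ everywhere. By~(\ref{eq:G}),
\beq
H_c(n)=G_c(n)+\sum_\ell f_\ell\,G_c(n-\ell).
\eeq
Take $c=\lfloor n/2\rfloor$, and use the first bound for $\ell\le n/5$ and the second for $\ell>n/5$. This gives $H_c(n)=O(1/n)$. Decreasing $c$ decreases $H_c(n)$, and increasing $c$ up to $(1-\eps)n$ adds $O(u(n)q(\eps n/2))=O(1/n)$. So~(\ref{eq:Hb}) holds, and $p_0$ obeys~(\ref{eq:pers2}).

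\item Fix $\eps$ and $R$, and take $T''=\lfloor t/2\rfloor$. By the same diagonal argument there is a fixed $T$ such that $U(t)p_0\le(1+\eps)W_Th_{T''}(t)$ for large $t$. Then~(\ref{eq:split}) gives $X_R\lesssim W_T(\eps+R^{-\theta})/t$. If $R'\ge R$ is large enough and $R'\le m\le t/R$, the coefficient of $f_{t-m}$ in $X_R$ is
\beq
\sum_{i\le T}U(i)U(m-i)\ge\frac12W_T\,u(m).
\eeq
The upper limit in~(\ref{eq:P}), taken at $R'$, is therefore $O(\eps+R^{-\theta})$. It is non-increasing in $R'$, so (P) follows.
\end{enumerate}

We conclude:

\begin{result}
The persistence law~(\ref{eq:pers}) holds if and only if {\rm(P)} holds.
\end{result}

\subsection{Uniform asymptotic analysis}

We finally let $T$, $T'$ and $T''$ tend to infinity at arbitrary rates, and consider the law
\beq\label{eq:unif}
C\approx\Phi(\zeta),\qquad1-C\approx1-\Phi(\zeta).
\eeq
It contains the two previous laws, as well as the regime where both times are close to opposite ends of the window.

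We first show that $f_n=O(\nu(n))$ implies
\beq\label{eq:Dsmall}
D=o\big(u(t)\Phi(\zeta)\big).
\eeq
Indeed (S) holds by~(\ref{eq:chain}), so $H_T\lesssim h_T$, and $|V|\lesssim\nu$ by~(\ref{eq:V2}). Define
\beq
a_1=h_T(T+T'),\qquad\eps_1=(1/T+1/T')^\theta,
\eeq
and define $a_2,\eps_2$ likewise with $T''$ in place of $T$. Then $H_T(n_1)\lesssim a_1$ for $n_1-T>T'/3$, and
\beq
\sum_{T<n\le T+T'}H_T(n)\lesssim\left(\frac{T'}{T+T'}\right)^{1-\theta}\lesssim T'^{1+\theta}a_1\eps_1 .
\eeq
The same bounds hold for $H_{T''}$. Distinguishing which of $n_1-T$, $n_2$, $n_3-T''$ exceeds $T'/3$, we find
\beq
D\lesssim T'^{1+\theta}a_1a_2\,(\eps_2+\eps_1\eps_2+\eps_1).
\eeq
On the other hand $\Phi(\zeta)\gtrsim\zeta^\theta$ and $t\le(T+T')(t-T)/T'$, so that $u(t)\Phi(\zeta)\gtrsim T'^{1+\theta}a_1a_2$. This proves~(\ref{eq:Dsmall}).

Assume now (B). We claim that
\beq\label{eq:local}
H_T(n)\approx h_T(n)\qquad(T\to\infty,\ n-T\to\infty).
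\eeq
Given $\eps$, choose $R$ such that the upper limit in~(\ref{eq:B}) is less than $\eps$. Choose $i_0$ so large that, on any $R$ consecutive sites beyond $i_0$, both $U$ and $u$ equal a common constant up to a relative error $\eps$. Cut the range of $i$ in $H_T(n)$ into blocks of $R$ sites, going down from $T$ and staying above $i_0$. On each block the sum equals the corresponding integral of $u(i)\nu(n-i)$, up to a relative error $O(\eps)$. At most $i_0+R+1$ sites remain. They contribute $O(\nu(n))$ to both sides of~(\ref{eq:local}), while $h_T(n)\gtrsim T^\theta\nu(n)$. The claim follows.

Equation~(\ref{eq:p0}) now gives
\beq
U(t)p_0\approx\sum_{j\le T''}U(j)\,h_T(t-j)\approx u(t)\Phi(\zeta).
\eeq
In the last step we used~(\ref{eq:int}). The sum can be replaced by the integral because $h_T(t-j)$ increases with $j$, by a factor $1+o(1)$ at each step, and $\sum_jU(j)$ diverges. With~(\ref{eq:Dsmall}), we obtain $C\approx\Phi(\zeta)$. This implies the second relation in~(\ref{eq:unif}) when $\zeta$ stays away from one. When $\zeta\to1$ we have $T'=o(\min(T,T''))$, and section~\ref{sec:porod} applies.

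Conversely, assume~(\ref{eq:unif}). The persistence law holds, hence so does (S). For large fixed $T$ and $T''$, we then have $U(t)C=O(\nu(t))$ as $t\to\infty$. Taking the difference of~(\ref{eq:exact}) in both $T$ and $T''$ isolates $4U(T)U(T'')V(t-T-T'')$. So $V=O(\nu)$, and $f=O(\nu)$ by~(\ref{eq:V2}). Equation~(\ref{eq:Dsmall}) then gives $p_0\approx\Phi(\zeta)$. Given $\eps$, we can thus fix $T=T''$ so large that, for all large $t$,
\beq
\Bigg|\frac{1}{W_T^2}\sum_{i,j\le T}U(i)U(j)f_{t-i-j}-\nu(t)\Bigg|\le\eps\,\nu(t).
\eeq
The first term is a moving average of $f$, of range $2T$. Average it over $R$ consecutive values of $t$. Since $f=O(\nu)$, the result differs from the plain average of $f$ by $O(T/R)\nu(t)$, and (B) follows. We conclude:

\begin{result}
The uniform law~(\ref{eq:unif}) holds if and only if {\rm(B)} holds.
\end{result}

\subsection{Brownian bridge}

For $\theta=1/2$, equation~(\ref{eq:Phi}) gives $\Phi(\zeta)=(2/\pi)\arcsin\sqrt\zeta$, in agreement with the Gaussian computation of~\cite{cg}. The zeros of the simple random walk, with time counted in pairs of steps, have $f_\ell\approx\nu(\ell)$. They satisfy (B), so this formula holds for them in all regimes.

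\section{In the spatial domain}
\label{sec:space}

When $t$ is read as the length $L$ of a chain, the intervals become spin domains, $U(L)$ the partition function and $C$ the pair correlation. The critical chain of~\cite{bar} has $f_\ell\propto\ell^{-1-\theta}$ and satisfies (B). Its pair correlation is therefore given by~(\ref{eq:unif}) for any two spins which are far from each other and from the ends, on the scale of the lattice.

Suppose instead that a sparse family of domain lengths is favoured. Take $\gamma>\theta$ and, for large $\ell$,
\beq
f_\ell=\nu(\ell)+\cases{\ell^{-\gamma}&if $\ell$ is a power of two,\\0&otherwise.\\}
\eeq
The tail~(\ref{eq:tail}) is unchanged. For $R>2$, each sum in (S), (P) and (B) eventually contains at most one favoured length. Its largest contributions are respectively of order $t^{1-\theta-\gamma}$, $R^{\theta-1}t^{1-\gamma}$ and $R^{-1}t^{1+\theta-\gamma}$. The three laws thus have three different thresholds:

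\begin{center}
\begin{tabular}{lll}
\br
Law&Condition&Holds in this example if and only if\\
\mr
Porod&(S)&$\gamma>1-\theta$\\
Persistence&(P)&$\gamma\ge1$\\
Uniform&(B)&$\gamma\ge1+\theta$\\
\br
\end{tabular}
\end{center}

In particular, choosing $\theta<\gamma<1$ destroys the persistence law for every $\theta$, including the Brownian value. The Porod law can fail exactly when $\theta<1/2$. In that case~(\ref{eq:ampl}) shows that, in any scaling limit with $w>0$ and at almost every position, the cusp keeps its exponent $1-\theta$ while its amplitude is multiplied by $w$.

The condensation behind this failure takes place at criticality, along special system sizes, and can involve several giant domains. It differs from the condensation into a single domain caused by a penalty on domain walls~\cite{cgcond}. We have not treated continuous intervals, nor slowly varying corrections to~(\ref{eq:tail}).

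\appendix

\section{Derivation of equations~(\ref{eq:V1}) and~(\ref{eq:V2})}
\label{app:V}

These are weighted forms of Wiener's lemma, of a classical type~\cite{cnw}. Let $A$ be an absolutely summable sequence on $n\ge0$ whose generating function $\hat A$ has positive real part on the unit circle. For small $\lambda>0$, the sequence $b=\delta_0-\lambda A$ satisfies $\max|\hat b|<1$ on the circle. By the spectral radius formula, some power $\psi=b^{*p}$ has $\|\psi\|<1$. The inverse of $A$ is then the absolutely summable sequence
\beq
\lambda\sum_{i=0}^{p-1}b^{*i}*\sum_{m\ge0}\psi^{*m}.
\eeq

Consider either of the bounds $\sum_{j>n}|A(j)|=O(n^{-\theta})$ and $A(n)=O(n^{-1-\theta})$. If $m$ integers have sum at least $n$, one of them is at least $n/m$. Hence each bound passes to finite convolutions, and it holds for $\psi^{*m}$ with a constant $O(m^{2+\theta}\|\psi\|^{m-1})$. These constants are summable, so each bound passes to the inverse of $A$.

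We apply this to $A=\delta_0+f$. The real part of $1+\hat f(s)$ could vanish on the circle only if $s^\ell=-1$ on the whole support of $f$, which our assumption on the support excludes. This gives~(\ref{eq:V1}) and one half of~(\ref{eq:V2}). The other half follows by taking $A=V$, since $1/(1+\hat f)$ also has positive real part.

\section{Derivation of equation~(\ref{eq:cond})}
\label{app:cond}

We count large intervals, following the method used for the strong renewal theorem in~\cite{chi,cd}. Fix an integer $K\ge1/\theta$, set $\eps=\eta/K$, and call an interval large if it exceeds $\eps t$. We take $\delta\le1$, and constants may depend on $\eta$.

Suppose first that there are $j\le\kappa$ large intervals and that $\Delta>\eta t$. The $m$ other intervals have total length $z\ge\Delta>\eta t$, and each is at most $z/K$. The choice of the ranks and lengths of the large intervals contributes at most $[(m+j)q(\eps t)]^j\lesssim1$. By~(\ref{eq:lld}), the weight is at most a constant times
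\beq
\sum_{m\le\delta t^\theta}m^{K-1/\theta}\,t^{-K\theta}\lesssim\delta\,t^{\theta-1}.
\eeq

Suppose next that there are at least $k=\kappa+1$ large intervals. Marking $k$ of them, the weight is at most
\beqa
\sum_{z=0}^t\prob(\tau_1,\dots,\tau_k>\eps t,\ t_k=t-z)\,Y(z),
\label{eq:marked}\\
Y(z)=\sum_{0\le m\le\delta t^\theta}{m+k\choose k}\prob(t_m=z).
\eeqa
Set $\beta=(k+1)\theta-1$, which is non-negative by the definition of $\kappa$. For $m,z\ge1$ we have
\beq
\prob(t_m=z)\lesssim m^{-1/\theta}\min\left(m/z^\theta,\ {\rm e}^{-cm/z^\theta}\right)
\eeq
for some $c>0$. The first bound is~(\ref{eq:lld}) with $K=1$. For the second, each of the first $\lfloor m/2\rfloor$ intervals must be at most $z$, and~(\ref{eq:llt}) applies to the sum of the others. Using the first bound for $m\le z^\theta$ and the second for $m>z^\theta$ gives $Y(z)\lesssim z^\beta$. Using the first bound for all $m$ gives $Y(z)\lesssim\delta(t/z)^\theta t^\beta$. Also $Y(0)=1$.

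Set $\rho=\delta^{1/(2\theta)}$. The terms $z>\rho t$ of~(\ref{eq:marked}) add up to at most a constant times $q(\eps t)^k\sqrt\delta\,t^\beta$. In the terms $z\le\rho t$, once $\tau_1,\dots,\tau_{k-1}$ are given, $\tau_k$ must lie in a window of width $\rho t$ inside $(\eps t,t]$. By~(\ref{eq:tail}), this has probability $O(\rho+o(1))\,t^{-\theta}$, uniformly in the position of the window. Altogether~(\ref{eq:marked}) is at most a constant times
\beq
\big(\sqrt\delta+\rho+o(1)\big)\,t^{\beta-k\theta}=\big(\sqrt\delta+\rho+o(1)\big)\,t^{\theta-1},
\eeq
which completes the proof.

\section{Construction of a distribution with all the scaling limits}
\label{app:all}

We add sparse peaks to a smooth distribution, as in the counterexamples to the strong renewal theorem (see~\cite{cd}). Visiting all targets in turn is the idea behind Doeblin's universal laws~\cite{feller}.

A target consists of $w\in(0,1)$ and of finitely many distinct states $\alpha$ with probabilities $\pi_\alpha$. A state is given by $k_\alpha\le\kappa$, by $M_\alpha\le M_0$, and by unordered positive lengths $\xi_{\alpha,i}$ of sum one. We require that $1$ and the numbers $\xi_{\alpha,i}$ with $i<k_\alpha$ be linearly independent over the rationals. Then a relation $\sum n_{\alpha,i}\xi_{\alpha,i}=1$ with non-negative integers forces $n_{\alpha,i}$ to be independent of $i$, and so selects exactly the lengths of one state.

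Such targets approximate any admissible pair of a weight $w\in[0,1]$ and a law of $(k,\xi,M)$. Choose a dense sequence of targets in which each term is repeated infinitely often. By a diagonal argument, it is enough to realise the $j$th target at some time $L_j$ with an error tending to zero.

Start from a distribution $f^{(0)}$ which is positive at $\ell=1$ and at $\ell=M_0+2$, vanishes in between, and equals $\nu(\ell)$ for large $\ell$. Given $f^{(j-1)}$ and a large $L$, choose for each state of the $j$th target integers $\ell_{\alpha,i}=\xi_{\alpha,i}L+O(1)$ with sum $L-M_\alpha$. These sites are distinct for large $L$. Add to each of them a mass $s_\alpha$ defined by
\beq\label{eq:mass}
\frac{(M_\alpha+k_\alpha)!}{M_\alpha!}\,f_1^{M_\alpha}s_\alpha^{k_\alpha}=\pi_\alpha\frac{1-w}{w}\,u(L).
\eeq
Remove the total added mass from the site $M_0+2$. This defines $f^{(j)}$.

Since $(1-\theta)/k_\alpha>\theta$, we have $s_\alpha=o(L^{-\theta})$. We take $L=L_j$ so large that the new peaks lie beyond $L_{j-1}$ and that their total mass is at most $2^{-j-1}f^{(0)}_{M_0+2}L_j^{-\theta}$. The limit $f$ of the $f^{(j)}$ is then a probability distribution with the required support property. The mass added beyond $n$ is at most $n^{-\theta}\sum_{j:L_j>n}2^{-j}=o(n^{-\theta})$, so~(\ref{eq:tail}) holds.

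Consider the configurations of length $L=L_j$ for $f$. Expand their weight according to the number $p$ of intervals drawn from the peaks added at stage $j$. On $[1,L]$ the rest of $f$ is bounded by $f^{(j-1)}$. This distribution satisfies (B), so its renewal sequence $U'$ obeys $U'\approx u$. There are three kinds of terms.

\begin{enumerate}
\item The terms with $p=0$ weigh at most $U'(L)\approx u(L)$.
\item If the peaks used are exactly those of one state $\alpha$, the remaining length $M_\alpha$ can only be filled with unit intervals. The weight is the left side of~(\ref{eq:mass}), and the order of the intervals is uniform.
\item Any other choice of peaks has bounded $p$. It either exceeds $L$ or leaves a length $z\gtrsim L$. Since $U'^{*(p+1)}(z)\lesssim z^{(p+1)\theta-1}$, these terms weigh $o(L^{-p\theta})L^{(p+1)\theta-1}=o(u(L))$.
\end{enumerate}

These estimates depend only on $f^{(j-1)}$ and on the target. We can therefore choose $L_j$ so that the errors are less than $u(L_j)/j$, which gives $U(L_j)\le(1/w+o(1))u(L_j)$. On the other hand, the dilute configurations of $f$ weigh $\approx u(L_j)$ by section~\ref{sec:limits}. The terms of the second kind are condensed and weigh $u(L_j)(1-w)/w$. These two families thus exhaust the total weight along the repetitions of a given target, which is realised with the prescribed $w$ and $\pi_\alpha$.

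\section*{References}

\begin{thebibliography}{99}

\bibitem{wendel} Wendel J G 1964 {\it Math. Scand.} {\bf 14} 21

\bibitem{cgwendel} Godr\`eche C 2017 {\it J. Phys. A} {\bf 50} 195003

\bibitem{poland} Poland D and Scheraga H A 1966 {\it J. Chem. Phys.} {\bf 45} 1464

\bibitem{bar} Bar A and Mukamel D 2014 {\it Phys. Rev. Lett.} {\bf 112} 015701

\bibitem{cg} Godr\`eche C 2017 Two-time correlation and occupation time for the Brownian bridge and tied-down renewal processes, arXiv:1704.04406

\bibitem{gl} Godr\`eche C and Luck J M 2001 {\it J. Stat. Phys.} {\bf 104} 489

\bibitem{bmm} Barma M, Majumdar S N and Mukamel D 2019 Fluctuation-dominated phase ordering at a mixed order transition, arXiv:1902.06416

\bibitem{comment} Godr\`eche C 2019 Comment on `Fluctuation-dominated phase ordering at a mixed order transition', arXiv:1909.11540

\bibitem{csz} Caravenna F, Sun R and Zygouras N 2016 {\it Probab. Theory Relat. Fields} {\bf 164} 17 (proposition A.8 of arXiv:1406.5088)

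\bibitem{as} Aaronson J and Sera T 2021 Functional limits for `tied down' occupation time processes of infinite ergodic transformations, arXiv:2104.12006

\bibitem{cd} Caravenna F and Doney R 2019 {\it Electron. J. Probab.} {\bf 24} 72 (arXiv:1612.07635)

\bibitem{gk} Gnedenko B V and Kolmogorov A N 1954 {\it Limit Distributions for Sums of Independent Random Variables} (Cambridge, MA: Addison-Wesley)

\bibitem{garsia} Garsia A and Lamperti J 1962 {\it Comment. Math. Helv.} {\bf 37} 221

\bibitem{liggett} Liggett T M 1968 {\it J. Math. Mech.} {\bf 18} 559

\bibitem{py} Pitman J and Yor M 1997 {\it Ann. Probab.} {\bf 25} 855

\bibitem{cgcond} Godr\`eche C 2020 Condensation and extremes for a fluctuating number of independent random variables, arXiv:2006.04076

\bibitem{cnw} Chover J, Ney P and Wainger S 1973 {\it J. Analyse Math.} {\bf 26} 255

\bibitem{chi} Chi Z 2013 Integral criteria for strong renewal theorems with infinite mean, arXiv:1312.6089

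\bibitem{feller} Feller W 1971 {\it An Introduction to Probability Theory and its Applications} vol 2 (New York: Wiley)

\end{thebibliography}
\end{document}
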